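\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Sharp Cosmological Uncertainty Relations\\ for Light and Other Massless Quanta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The best constant in $\Delta x\,\Delta p\ge\gamma\hbar$ is determined for massless fields of every spin $s\ge1$ in every simply connected Robertson-Walker universe, with arbitrary laws of expansion and light retardation. A closed universe has the flat value $1+\sqrt{2s+1/4}$, and for light the stronger relation $\Delta p^2>25\hbar^2/(4\Delta x^2)+2\hbar^2/(3R^2)$ holds with both coefficients optimal. In an open universe the flat relation fails. There the best constant is $1/2$ for classical fields and $3/2$ for single quanta, whatever the spin. The equality of the classical and the one-photon bound, recently found in flat space, thus depends on the sign of the curvature.
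\end{abstract}

\section{Introduction}

The Retarded Light Model of Huber (2002) describes the universe by a Robertson-Walker metric in which the radius $R$ and the velocity of light $c$ both depend on time. From the red shift law he obtains the Cosmological Uncertainty Principle (CUP)
\begin{equation}
R\,p=\hbar ,\label{cup}
\end{equation}
which for $R=c/H$ corresponds to a photon mass $m_{ph}=\hbar H/c^2$. His main conclusion is that Heisenberg's relation $\Delta x\,\Delta p\ge\hbar$ follows. The argument for this is qualitative, and the two uncertainties are not defined. We ask here which relation radiation in such a universe actually obeys.

In flat space the answer is known. Hamamoto (2023), solving a problem of Maz'ya, found the best constant for divergence-free vector fields, which is $5/2$ in three dimensions. Do et al.\ (2026) added sharp remainder terms. Bialynicki-Birula and Bialynicka-Birula (2026a) obtained for massless particles of helicity $\pm s$
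\begin{equation}
\Delta x\,\Delta p\ge\gamma_s\hbar,\qquad \gamma_s=1+\sqrt{2s+1/4},\label{flat}
\end{equation}
and they showed (2026b) that classical light and single photons have the same constant $\gamma_1=5/2$.

In curved space the closest results concern scalar wave functions. Sch\"urmann (2018, 2020) gave the sharp momentum bound for a particle confined to a geodesic ball, which includes the Friedmann relation of D\c{a}browski and Wagner (2019). Krist\'aly (2018) proved that the Euclidean second-moment inequality persists on simply connected complete spaces of non-positive curvature, and that under non-negative Ricci curvature it holds only in Euclidean space.

We extend (\ref{flat}) to both curved geometries and find the best constant in every case. For radiation the two signs of curvature exchange the roles they have in Krist\'aly's theorem. Section 2 states the result and section 3 recalls the flat case. Sections 4 and 5 treat the closed universe, sections 6 and 7 the open one.

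\section{Massless Fields and Their Uncertainties}

Let $R(t)$ and $c(t)$ be arbitrary smooth positive functions and
\begin{equation}
ds^2=c(t)^2dt^2-R(t)^2\,dl^2,\qquad dl^2=dr^2+f(r)^2d\Omega^2 .
\end{equation}
Here $f=\sin r,\ r,\ \sinh r$ for the curvature $\kappa=1,0,-1$, and space is simply connected. The origin $r=0$ is any point. With $d\eta=c\,dt/R$ we have $ds^2=R^2(d\eta^2-dl^2)$.

A free massless field of spin $s=1,\frac32,2,\dots$ is a symmetric spinor with $2s$ indices that obeys $\nabla^{AA'}\phi_{AB\dots}=0$. This equation is conformally invariant, and it is consistent on conformally flat backgrounds (Penrose and Rindler 1984, ch.~5). After multiplication of $\phi$ by a power of $R(t)$ it therefore becomes, on the fixed space $dl^2$,
\begin{equation}
i\partial_\eta\phi=C\phi,\qquad T\phi=0,\qquad C=-\frac{i}{s}\,\mathbf S\cdot\nabla .\label{field}
\end{equation}
Here $\mathbf S$ denotes the spin matrices and $T\phi$ is the divergence, that is, the part of $\nabla\phi$ with spin $s-1$. Fields with $T\phi=0$ are called {\it transverse}. For light $\phi=\mathbf E+i\mathbf B$, $C$ is the curl, and $|\phi|^2$ is proportional to the energy density. All fields are test fields.

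We use two known facts. First, $C$ is self-adjoint on the transverse square-integrable fields, since it is essentially self-adjoint on a complete space (Chernoff 1973) and its evolution preserves the constraint. Second, with a suitable normalization of $T$ (Homma 2001, eq.~(6.1)),
\begin{equation}
C^2+T^*T=\nabla^*\nabla+(s+1)\kappa .\label{weitz}
\end{equation}

Let $\phi\ne0$ be transverse, with $\phi$, $r\phi$ and $C\phi$ square-integrable. By (\ref{weitz}), $\nabla\phi$ is square-integrable too. A wave with $|C|=k$ has the momentum $\hbar k/R$, so we define
\begin{equation}
\Delta x=R\,\frac{\|r\phi\|}{\|\phi\|},\qquad
\Delta p=\frac{\hbar}{R}\,\frac{\|C\phi\|}{\|\phi\|}.\label{def}
\end{equation}
These are the root mean squares of proper distance and momentum. For $\kappa=0$ they are the quantities in (\ref{flat}); as there, the mean momentum is not subtracted.

A classical field may contain both signs of $C$. A {\it single quantum} of helicity $+s$ has positive frequency, so its spectrum lies in $C\ge0$. Helicity $-s$ is its mirror image. If both helicities are present, their densities add, and by Schwarz's inequality a bound for each helicity holds for the sum.

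Our result is that
\begin{equation}
\Delta x\,\Delta p\ge\gamma\hbar\label{main}
\end{equation}
holds at every time with the following constants, {\it none of which can be increased}:
\begin{equation}
\begin{array}{l|cc}
\gamma & \text{all fields} & \text{single quanta}\\ \hline
\text{closed } (\kappa=1) & \gamma_s & \gamma_s\\
\text{flat } (\kappa=0) & \gamma_s & \gamma_s\\
\text{open } (\kappa=-1) & 1/2 & 3/2
\end{array}\label{table}
\end{equation}
For $\kappa\neq0$ equality never occurs. In the closed universe we have moreover
\begin{equation}
\Delta p^2>\frac{\gamma_s^2\hbar^2}{\Delta x^2}+\delta_s\frac{\hbar^2}{R^2},\qquad
\delta_1=\frac23,\quad
\delta_s=\frac{\gamma_s^2}{3}-\gamma_s+\frac14>0\quad(s\ge\tfrac32),\label{closed}
\end{equation}
and $\delta_1$ is the largest value valid for all Maxwell fields.

In the proofs of lower bounds we set $\|\phi\|=1$. A {\it mode} means a fixed total angular momentum $j=s,s+1,\dots$ about the origin together with a fixed azimuthal number. The operators $C$ and $r$ do not mix modes.

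\section{Flat Space and a One-Dimensional Inequality}

For $\nu\ge0$ and a function $y$ on $(0,\infty)$ with $y(0)=0$ one has the oscillator inequality
\begin{equation}
\int_0^\infty\Big(|y'|^2+\frac{\nu(\nu+1)}{z^2}|y|^2\Big)dz\ \int_0^\infty z^2|y|^2dz
\ \ge\ \Big(\nu+\frac32\Big)^2\|y\|^4 .\label{osc}
\end{equation}
Indeed, the first integral is the squared norm of $y'-(\nu+1)y/z$. The scalar product of this function with $zy$ has the real part $-(\nu+\frac32)\|y\|^2$. Equality holds for $y=z^{\nu+1}e^{-z^2/2}$, which can be approximated in all three integrals by smooth functions of compact support in $(0,\infty)$.

Now let $\kappa=0$. The Fourier transform of a transverse field has only the helicities $\pm s$, and $r^2$ becomes minus the Laplacian in the wave vector. Its angular part is $\mathbf J^2-2\mathbf J\cdot\mathbf S+\mathbf S^2$, where $\mathbf J$ is the total angular momentum. This operator changes the helicity by at most one unit, so it does not connect $s$ with $-s$. Its diagonal element is $j(j+1)-s(s-1)\ge2s$. Unless another value is specified, $\nu$ is from now on fixed by
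\begin{equation}
\nu(\nu+1)=2s,\qquad\text{so that}\quad \gamma_s=\nu+\tfrac32,\quad \nu\le s .
\end{equation}
Applying (\ref{osc}) to each mode and helicity and summing with Schwarz's inequality gives (\ref{flat}). Equality is reached for $j=s$ and one helicity. This is the known middle row of (\ref{table}).

\section{The Closed Universe}

We identify space with $SU(2)$. In a left-invariant frame of suitable orientation $-i\nabla=2\mathbf L+\mathbf S$, where $\mathbf L$ is the angular momentum formed by the left-invariant derivatives. Let $V_j$ be the representation of spin $j$.

By the Peter-Weyl theorem the square-integrable fields decompose under $SU(2)\times SU(2)$ into spaces $V_{j_1}\otimes V_{j_2}$, where $j_1$ is the spin of $\mathbf L+\mathbf S$ and $j_2$ that of $\mathbf L$. Each such space occurs once if it contains $V_s$ under the diagonal subgroup, which is the group of rotations about the origin. Otherwise it does not occur. We call it $U(k,\sigma)$, with
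\[
k=j_1+j_2+1\ge s+1,\qquad \sigma=j_1-j_2,\qquad |\sigma|\le s .
\]
Its dimension is $k^2-\sigma^2$, and it contains each $j=|\sigma|,\dots,k-1$ once. On it $sC=k\sigma$ and $\nabla^*\nabla=k^2+\sigma^2-1-s(s+1)$, so (\ref{weitz}) gives
\[
s^2\,T^*T=(k^2-s^2)(s^2-\sigma^2).
\]
The transverse fields are thus those with $\sigma=\pm s$, and there $C=\pm k$. For light this spectrum goes back to Schr\"odinger (1940).

We need the matrix of $\cos r$. Let $\iota$ embed $V_s$ isometrically and equivariantly in $U=U(k,\pm s)$. The field belonging to $v\in U$, written as a function on $SU(2)\times SU(2)$, is
\[
\phi_v(g)=\Big(\frac{\dim U}{2s+1}\Big)^{1/2}\iota^*g^{-1}v .
\]
By Schur orthogonality it has the norm $|v|$ when the total volume is taken as 1. If $\epsilon$ is the unit singlet of $V_{1/2}\otimes V_{1/2}$, then $\cos r=\epsilon^*g^{-1}\epsilon$. Multiplication by $\cos r$ therefore replaces $\iota$ by $\iota\otimes\epsilon$ and $v$ by $v\otimes\epsilon$.

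The space $U\otimes(V_{1/2}\otimes V_{1/2})$ splits into at most four parts $U'$, with labels $(k\pm1,\sigma)$ and $(k,\sigma\pm1)$. Let $v$ be a unit vector of angular momentum $j$, and let $w_j$ be the squared norm of the projection of $v\otimes\epsilon$ on $U'$. The projection of $\iota\otimes\epsilon$ is then $\sqrt{w_s}$ times an isometric embedding. Hence the component of $\cos r\,\phi_v$ in $U'$ has the squared norm
\begin{equation}
w_j\,w_s\,\dim U/\dim U' .\label{comp}
\end{equation}

For $U'=U(k+1,\pm s)$ we find $w_j$ by Schwinger's (1952) boson method. Realize $U$ by the polynomials of degrees $2j_1$ and $2j_2$ in $z,\tilde z\in\mathbb C^2$, with the norm in which differentiation is adjoint to multiplication. Put $E=z_1\tilde z_2-z_2\tilde z_1$. The projection of $v\otimes\epsilon$ is $Ev/\sqrt{2(2j_1+1)(2j_2+1)}$. We can write $v=E^nv_0$, where $n=k-1-j$, $E^*v_0=0$, and $v_0$ has total degree $2j$. Since $[E^*,E]$ is the total degree plus 2, we get $|Ev|^2=(n+1)(n+2j+2)$, or
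\begin{equation}
w_j=\frac{(k-j)(k+j+1)}{2(k^2-s^2)} .\label{wj}
\end{equation}

Let $P$ be the projection on the transverse fields. The label $\sigma$ changes by at most one unit, so $P\cos r\,P$ does not connect $\sigma=s$ with $\sigma=-s$. For each mode and each sign of $\sigma$ it is a tridiagonal matrix in $k=j+1,j+2,\dots$ with zero diagonal. After a choice of phases the element $b_k$ between $k$ and $k+1$ is positive, and (\ref{comp}), (\ref{wj}) give
\begin{equation}
4b_k^2=\frac{(k-j)(k+j+1)}{(k+s)(k+1-s)}
=1-\frac{j(j+1)-s(s-1)}{k(k+1)-s(s-1)}
\le\frac{(k-\nu)(k+\nu+1)}{k(k+1)} .\label{bk}
\end{equation}

Now let $\alpha_k$ be the norm of the part of $\phi$ with $|C|=k$, and $\alpha_s=0$. For $k=s,s+1,\dots$ we put
\[
X_k=\sqrt{\frac{k+\nu+1}{k}}\;\alpha_k,\qquad
Y_k=\sqrt{\frac{k-\nu}{k+1}}\;\alpha_{k+1}.
\]
Collecting the coefficients of $\alpha_k^2$ we find
\begin{align}
\sum(X_k^2+Y_k^2)&=2,\label{s0}\\
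\sum(k+\tfrac12)(X_k^2-Y_k^2)&=2\gamma_s,\label{s1}\\
\sum(k+\tfrac12)^2(X_k^2+Y_k^2)&=2\big(\|C\phi\|^2+\gamma_s-\tfrac14\big).\label{s2}
\end{align}
By the first two sums, $\sum X_kY_k=\cos\theta$ for some $0<\theta\le\pi/2$, and $\sum(X_k\mp Y_k)^2=2(1\mp\cos\theta)$. Schwarz's inequality applied to (\ref{s1}) yields
\[
\sum(k+\tfrac12)^2(X_k\pm Y_k)^2\ge\frac{2\gamma_s^2}{1\mp\cos\theta}.
\]
We add these two inequalities and use (\ref{s2}):
\begin{equation}
\|C\phi\|^2\ge\frac{\gamma_s^2}{\sin^2\theta}-\gamma_s+\frac14 .\label{theta}
\end{equation}

To pass from $\theta$ to the distance we use the identity
\begin{equation}
r^2=2\int_1^\infty\Big(\frac1{\tau+\cos r}-\frac1{\tau+1}\Big)\operatorname{arcosh}\tau\;d\tau,
\qquad 0\le r<\pi .\label{rep}
\end{equation}
Both sides vanish at $r=0$. After an integration by parts the derivative of the right side is $2\sin r\int_0^\infty du/(\cosh u+\cos r)=2r$, which proves it.

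By (\ref{rep}), $r^2$ is a convex decreasing function of $\cos r$. By (\ref{bk}) and Schwarz's inequality, $\langle\phi,\cos r\,\phi\rangle\le\cos\theta$. Jensen's inequality therefore gives $\|r\phi\|\ge\theta$. Finally
\begin{equation}
\frac1{\sin^2\theta}>\frac1{\theta^2}+\frac13\qquad(0<\theta<\pi),\label{sin}
\end{equation}
since the remaining terms of the Laurent series are positive. Inserting both facts in (\ref{theta}) proves (\ref{closed}) for $s\ge\frac32$. The number $\delta_s$ is positive because $\gamma_s\ge1+\sqrt{13}/2>(3+\sqrt6)/2$. The case $s=1$ needs the finer argument of the next section.

It remains to show, for all $s\ge1$, that $\gamma_s$ cannot be increased. Take $j=\sigma=s$ and the coefficients $\alpha_k=N^{-1/2}y(k/N)$. Here $y$ is real, smooth, normalized and of compact support in $(0,\infty)$, and $N\to\infty$. These fields are single quanta, with $\|\phi\|\to1$ and $\|C\phi\|/N\to\|zy\|$.

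Put $W=2(1-\cos r)$. Since $2b_k=1-s/k^2+O(k^{-3})$, the transverse part of $W\phi$ has $O(N)$ non-zero coefficients, equal to
\begin{equation}
N^{-5/2}\Big[\Big(-y''+\frac{2s}{z^2}\,y\Big)(k/N)+O(1/N)\Big].\label{Wphi}
\end{equation}
The rest of $W\phi$ lies in the spaces $U(k,s-1)$. Its size follows from the fact that the four weights $w_s$ add up to 1. The weight of $U(k+1,s)$ is $(k+s+1)/(2k+2s)$. That of $U(k-1,s)$ is $(k-s-1)/(2k-2s)$, by (\ref{comp}) and the symmetry of the matrix. That of $U(k,s+1)$ is zero. This leaves $s/(k^2-s^2)$ for $U(k,s-1)$, so by (\ref{comp}) the corresponding matrix element is $O(k^{-2})$.

Hence $\|W\phi\|^2=O(N^{-4})$. Since $r^2=W+O(W^2)$ on $[0,\pi]$, eq.~(\ref{Wphi}) gives
\[
N^2\|r\phi\|^2\ \longrightarrow\ \int_0^\infty\Big(y'^2+\frac{2s}{z^2}\,y^2\Big)dz .
\]
By the sharpness of (\ref{osc}), $\Delta x\,\Delta p$ comes arbitrarily close to $\gamma_s\hbar$.

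\section{Light and the Hubble Term}

For $s=1$ eq.~(\ref{bk}) reads $4b_k^2=(k-j)(k+j+1)/[k(k+1)]$. Consider on $L^2(0,\pi)$ the operator
\[
A_j=-\frac{d^2}{dr^2}+\frac{j(j+1)}{\sin^2r}.
\]
Its eigenvalues are $k^2$ with $k=j+1,j+2,\dots$. Its eigenfunctions are $\sin^{j+1}r$ times the Gegenbauer polynomials in $\cos r$ of index $j+1$ and degree $k-j-1$. By their recurrence relation, multiplication by $\cos r$ has in this basis exactly the elements $b_k$.

There is consequently a unitary map from the transverse fields $\phi$ to families of functions $\psi$ on $(0,\pi)$, one for each mode and each sign of $\sigma$. It turns $C^2$ into $A_j$ and $P\cos r\,P$ into multiplication by $\cos r$.

This map does not increase the second moment. The argument is a case of the operator Jensen inequality (Davis 1957). For $B=\tau+\cos r$ with $\tau>1$ we have
\[
\langle\phi,B^{-1}\phi\rangle=\sup_\chi\big(2\,\mathrm{Re}\langle\phi,\chi\rangle-\langle\chi,B\chi\rangle\big)
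\ge\langle\phi,(\tau+P\cos r\,P)^{-1}\phi\rangle ,
\]
where the inequality comes from admitting only transverse $\chi$. Integration according to (\ref{rep}) gives the first of the relations
\begin{equation}
\|r\phi\|^2\ge\sum\|r\psi\|^2,\qquad
\|C\phi\|^2\ge\sum\langle\psi,A_1\psi\rangle ,\label{compare}
\end{equation}
and the second follows from $j\ge1$. By (\ref{sin}),
\[
\|C\phi\|^2-\frac23>\sum\int_0^\pi\Big(|\psi'|^2+\frac{2}{r^2}|\psi|^2\Big)dr .
\]
We continue each $\psi$ by zero beyond $\pi$, apply (\ref{osc}) with $\nu=1$, and sum with Schwarz's inequality. The result is $\|r\phi\|^2(\|C\phi\|^2-\frac23)>\frac{25}4$, which is (\ref{closed}) for light.

Both relations (\ref{compare}) become equalities, with a single function $\psi$, for the azimuthal dipole fields
\begin{equation}
\phi=\sqrt{\frac3{8\pi}}\;\frac{\psi(r)}{\sin r}\,\sin\vartheta\;\mathbf e_\varphi .\label{dipole}
\end{equation}
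Indeed these are divergence-free, and direct integration gives $\|\phi\|=\|\psi\|$, $\|r\phi\|=\|r\psi\|$ and $\|C\phi\|^2=\langle\psi,A_1\psi\rangle$. This determines the exact trade-off between the two uncertainties: {\it for every $\lambda\ge0$ the minimum of $\|C\phi\|^2+\lambda\|r\phi\|^2$ over normalized Maxwell fields is the lowest eigenvalue of $A_1+\lambda r^2$.}

In particular, let $\psi$ be proportional to $r^2e^{-Nr^2/2}$ times a fixed cutoff that equals 1 near $r=0$ and vanishes near $r=\pi$. Then $\|r\phi\|^2=5/(2N)$ up to exponentially small terms, and $\|C\phi\|^2=5N/2+2/3+O(1/N)$. Hence $\delta_1=2/3$ cannot be increased.

For a closed universe with Huber's radius $R=c/H$ we obtain
\begin{equation}
\Delta p^2>\frac{25\,\hbar^2}{4\,\Delta x^2}+\frac23\,(m_{ph}c)^2,\qquad m_{ph}=\frac{\hbar H}{c^2}.\label{hubble}
\end{equation}
His mass scale thus appears in the optimal correction to the flat relation, although the field is massless.

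\section{The Open Universe}

Now let $f=\sinh r$. Here we follow the field in time and compare it with the radiation that it sends to infinity.

We first consider one mode. The Newman-Penrose component of $\phi$ with spin $m=-s,\dots,s$ along the radial direction is $u_m(\eta,r)/f$ times a normalized spin-weighted harmonic. With a suitable choice of phases the field equations take their standard separated form (Penrose and Rindler 1984, \S\S4.12, 4.15)
\begin{align}
\big(\partial_\eta+\partial_r+(s-m)f'/f\big)u_m&=a_m\,u_{m-1}/f &&(m>-s),\label{np1}\\
\big(\partial_\eta-\partial_r-(s+m)f'/f\big)u_m&=-a_{m+1}\,u_{m+1}/f &&(m<s),\label{np2}
\end{align}
where $a_m=\sqrt{(j+m)(j-m+1)}$. With $\beta_m=\binom{2s}{s+m}$ we put
\[
e=\sum\beta_m|u_m|^2,\qquad
I=\sum\beta_m\frac ms|u_m|^2,\qquad
q=\sum\beta_m\frac{s^2-m^2}{s(2s-1)}|u_m|^2 .
\]
The squared norm of the mode is $\int e\,dr$.

We multiply (\ref{np1}) by $2\bar u_m$, multiply (\ref{np2}) with index $m-1$ by $2\bar u_{m-1}$, and add the real parts. The right sides cancel:
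\begin{multline*}
(\partial_\eta+\partial_r)|u_m|^2+(\partial_\eta-\partial_r)|u_{m-1}|^2\\
+\frac{2f'}{f}\Big[(s-m)|u_m|^2-(s+m-1)|u_{m-1}|^2\Big]=0 .
\end{multline*}
We sum this first with the weights $\binom{2s-1}{s+m-1}$, and then with the same weights times $(2m-1)/(2s-1)$. The results are
\begin{equation}
\partial_\eta e+\partial_rI=0,\qquad
\partial_\eta I+\partial_r(e-2q)=2q\coth r .\label{laws}
\end{equation}

These laws may be integrated by parts against $r^2$ and $r$ respectively. Indeed, $\partial_\eta\phi$ and $\nabla\phi$ are square-integrable. By Hardy's inequality the $u_m$ therefore have locally square-integrable derivatives and vanish at $r=0$. Since $|I|\le e$, the first law with the weight $\min(r,n)^2$ shows that $\|r\phi(\eta)\|$ grows at most linearly. Cutoffs at infinity can thus be removed.

We now use an analogue of the conformal energy of Morawetz (1962),
\begin{equation}
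\begin{split}
Z(\eta)&=\int\big[(r^2+\eta^2)e-2\eta rI\big]dr\\
&=\sum\beta_m\int\Big[(r-\eta)^2+2\eta r\Big(1-\frac ms\Big)\Big]|u_m|^2dr .
\end{split}\label{Z}
\end{equation}
Its initial value is $\|r\phi\|^2$, and (\ref{laws}) gives
\begin{equation}
Z'(\eta)=-4\eta\int(r\coth r-1)\,q\,dr\le0\qquad(\eta\ge0).\label{mono}
\end{equation}
The negative curvature is responsible for this sign. If $Z$ were constant for $\eta>0$, all $u_m$ with $|m|<s$ would vanish. Then (\ref{np2}) for $m=s-1$ and (\ref{np1}) for $m=1-s$ would give $u_{\pm s}=0$. Hence $Z(\infty)<Z(0)$ for every non-zero mode.

For $m<s$ the last bracket in (\ref{Z}) is at least $\eta^2/s$, so these components tend to zero in norm. For the remaining one we put $\Psi_\eta(\xi)=u_s(\eta,\eta+\xi)$, continued by zero for $\xi<-\eta$. By (\ref{np1}),
\[
\partial_\eta\Psi_\eta(\xi)=\frac{a_s\,u_{s-1}(\eta,\eta+\xi)}{\sinh(\eta+\xi)} .
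\]
On any half-line $\xi>\xi_0$ the norm of the right side decays exponentially in $\eta$, so $\Psi_\eta$ converges there. By (\ref{Z}) we also have $\|\xi\Psi_\eta\|^2\le Z(\eta)$, which makes the part $\xi<\xi_0$ uniformly small as $\xi_0\to-\infty$. Thus $\Psi_\eta$ converges in $L^2(\mathbb R)$ to a function $\Psi$, and
\begin{equation}
\|\xi\Psi\|^2\le Z(\infty)<\|r\phi\|^2 .\label{rad}
\end{equation}

The function $\Psi$ is the outgoing translation representation in the sense of Lax and Phillips (1967). Since the evolution is unitary,
\[
\langle\phi,e^{-i\tau C}\phi\rangle
=\lim_{\eta\to\infty}\langle\phi(\eta),\phi(\eta+\tau)\rangle
=\int\overline{\Psi(\xi)}\,\Psi(\xi-\tau)\,d\xi
=\int e^{-ik\tau}|\hat\Psi(k)|^2dk .
\]
So $|\hat\Psi|^2$ is the spectral density of $C$ in this mode.

For a general normalized field the spectral density is $\varrho=\sum|\hat\Psi|^2$, summed over the modes. Schwarz's inequality gives $|(\sqrt\varrho\,)'|^2\le\sum|\hat\Psi'|^2$, and with (\ref{rad})
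\begin{equation}
\int_{-\infty}^\infty\Big(\frac{d\sqrt\varrho}{dk}\Big)^2dk<\|r\phi\|^2 .\label{fisher}
\end{equation}
Heisenberg's inequality on the line, applied to $\sqrt\varrho$, now yields
\begin{equation}
\|r\phi\|\;\|(C-k_0)\phi\|>\tfrac12\qquad\text{for every real }k_0 .
\end{equation}
The choice $k_0=0$ gives the value $1/2$ in (\ref{table}). For a single quantum the continuous function $\sqrt\varrho$ vanishes for $k\le0$. Then (\ref{osc}) with $\nu=0$ gives $\|r\phi\|\,\|C\phi\|>3/2$.

\section{Pulses Wider than the Curvature Radius}

To show that $1/2$ and $3/2$ are the best constants we construct exact solutions with $j=s$. For $|\xi|\le r$ let
\[
K_m(r,\xi)=\frac{\sinh^{s+m}\frac{r+\xi}2\;\sinh^{s-m}\frac{r-\xi}2}{\sinh^{2s}r}.
\]
For a Schwartz function $F$ on the line and $N\ge1$ let
\begin{equation}
u_m(\eta,r)=\sqrt{\beta_m}\int_{-r}^rK_m(r,\xi)\,F\Big(\frac{\xi-\eta}{N}\Big)d\xi .\label{pulse}
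\end{equation}
The subtraction formula for the hyperbolic sine gives
\[
\big(\partial_r+\partial_\xi+(s-m)\coth r\big)K_m=(s+m)\,K_{m-1}/\sinh r .
\]
For $m>-s$ we also have $K_m(r,-r)=0$ and $(s+m)\sqrt{\beta_m}=a_m\sqrt{\beta_{m-1}}$. One integration by parts therefore proves (\ref{np1}). Equation (\ref{np2}) follows by reversing the signs of $m$, $\xi$ and $\eta$. Since $u_m=O(r)$, the field is bounded at the origin, and the first-order equations (\ref{field}) hold there in the sense of distributions.

From $\sinh\alpha/\sinh r\le e^{\alpha-r}$ for $0\le\alpha\le r$ we get $K_m\le e^{-sr+m\xi}$. The components with $|m|<s$ are thus $O(re^{-r})$, uniformly in $N$. Furthermore $K_s(r,r-v)\le e^{-sv}$, and $K_s(r,r-v)\to e^{-sv}$ as $r\to\infty$. By dominated convergence, for $z>0$,
\[
u_{\pm s}(0,Nz)\ \longrightarrow\ F(\pm z)/s\qquad(N\to\infty),
\]
and the left side is bounded by a constant times $(1+z)^{-3}$. The field $C\phi=i\partial_\eta\phi$ has the form (\ref{pulse}) with $-iF'/N$ in place of $F$. Therefore
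\[
\|\phi\|^2\sim\frac{N}{s^2}\|F\|^2,\qquad
\|r\phi\|^2\sim\frac{N^3}{s^2}\|zF\|^2,\qquad
\|C\phi\|^2\sim\frac{1}{Ns^2}\|F'\|^2 ,
\]
where the norms of $F$ are taken over the whole line. We arrive at
\begin{equation}
\Delta x\,\Delta p\ \longrightarrow\ \hbar\,\frac{\|zF\|\,\|F'\|}{\|F\|^2}.\label{limit}
\end{equation}

A Gaussian $F$ gives $\hbar/2$. If $\hat F$ has compact support in $(0,\infty)$, then (\ref{pulse}) contains only positive frequencies and describes a single quantum. Letting such $\hat F$ approach $ke^{-k^2/2}$ on $k>0$ gives $3\hbar/2$. This completes the proof of (\ref{table}).

The reason for the small constants can be read from (\ref{pulse}). The outgoing component $u_s$ and the incoming component $u_{-s}$ interact only within a few curvature radii of the origin. For a much wider pulse they join into one function on a line, and only the one-dimensional uncertainty remains.

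The effect is absent on small scales. Suppose that $\Delta x/R\to0$ along a sequence of fields with bounded $\Delta x\,\Delta p$. We rescale lengths so that $\|r\phi\|=\|\phi\|=1$, and the curvature then tends to zero. By (\ref{weitz}) the gradients are bounded in norm, and the second moment prevents any loss of norm at infinity. By Rellich's theorem a subsequence converges in normal coordinates to a normalized transverse field on flat space. Lower semicontinuity and (\ref{flat}) give $\liminf\Delta x\,\Delta p\ge\gamma_s\hbar$.

\section{Summary}

We have replaced the qualitative passage from the CUP (\ref{cup}) to Heisenberg's relation by inequalities derived from the field equations, with the best constants (\ref{table}) for every spin $s\ge1$. Neither $R(t)$ nor $c(t)$ enters these constants. The relations therefore hold with any expansion or light retardation, but are not caused by them. What matters is the sign of the spatial curvature.

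A closed universe keeps the flat constant and adds a positive term of order $\hbar^2/R^2$. Its optimal coefficient for general Maxwell fields is $2/3$; we do not claim that $\delta_s$ is optimal for higher spins or for single photons. In an open universe the constant for light falls from $5/2$ to $3/2$ for one photon and to $1/2$ for a classical wave. With the definitions (\ref{def}), the relation $\Delta x\,\Delta p\ge\hbar$ proposed by Huber is thus true for single quanta in all three geometries, and false for classical radiation in an open universe.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bialynicki-Birula, I., Bialynicka-Birula, Z. (2026a): New J. Phys. 28, 014506.
\item Bialynicki-Birula, I., Bialynicka-Birula, Z. (2026b): arXiv:2605.28906.
\item Chernoff, P. R. (1973): J. Funct. Anal. 12, 401.
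\item D\c{a}browski, M. P., Wagner, F. (2019): Eur. Phys. J. C 79, 716; arXiv:1905.09713.
\item Davis, C. (1957): Proc. Amer. Math. Soc. 8, 42.
\item Do, A. X., Duong, A. T., Lam, N., Lu, G., Nguyen, V. H. (2026): arXiv:2609.31579.
\item Hamamoto, N. (2023): J. Math. Pures Appl. 172, 202; arXiv:2104.02351.
\item Homma, Y. (2001): Tokyo J. Math. 24, 579; arXiv:math/0006210.
\item Huber, P. (2002): A Cosmologic Model Based on the Equivalence of Expansion and Light Retardation, Part 2: Small-Scale Aspects and Quanta. arXiv preprint, December 2002.
\item Krist\'aly, A. (2018): J. Math. Pures Appl. 119, 326; arXiv:1311.6418.
\item Lax, P. D., Phillips, R. S. (1967): Scattering Theory. Academic Press.
\item Morawetz, C. S. (1962): Comm. Pure Appl. Math. 15, 349.
\item Penrose, R., Rindler, W. (1984): Spinors and Space-Time, vol. 1. Cambridge University Press.
\item Schr\"odinger, E. (1940): Proc. Roy. Irish Acad. A 46, 25.
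\item Sch\"urmann, T. (2018): Found. Phys. 48, 716; arXiv:1804.02551.
\item Sch\"urmann, T. (2020): Eur. Phys. J. C 80, 141; arXiv:1910.04880.
\item Schwinger, J. (1952): On Angular Momentum. U.S. Atomic Energy Commission report NYO-3071.
\end{list}

\end{document}
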